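# Braid monodromy and differentiable types of plane curves with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulikov and Teicher proved that cuspidal plane curves with equivalent braid monodromy factorizations are smoothly isotopic. We determine exactly for which singularities this remains true, in every class $C^r$, $1\le r\le\infty$. For $r\ge 2$ they are the simple singularities and four further families. For $r=1$ they are those whose resolution graph has at most two branching vertices, all trivalent. For arbitrary singularities the curves are bi-Lipschitz isotopic, and corresponding branched coverings have diffeomorphic minimal resolutions. If the degree is $d\ge5$ and all multiplicities are less than $d/2$, it suffices to compare the factorizations in the mapping class group of the sphere.

## §0. Introduction

Let $B\subset\mathbb{CP}^2$ be a reduced curve of degree $d$, and let $O\notin B$. Projection from $O$ gives a factorization $\Delta^2=b_1\cdots b_n$ of the full twist in the braid group $\mathrm{Br}_d$, with one factor for each line through $O$ meeting $B$ in fewer than $d$ points. Two curves, with chosen centres, have the same *braid monodromy type* if their factorizations differ by Hurwitz moves and a simultaneous conjugation. Centres are generic only where we say so.

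Kulikov and Teicher [KT, Theorems 1 and 7.1] showed that curves of the same generic type are smoothly isotopic if all their singularities have the form $y^2=x^n$. For arbitrary singularities, Carmona [Ca] showed that the type determines $(\mathbb{CP}^2,B)$ up to homeomorphism; see the survey [Ar]. Kharlamov and Kulikov [KK2] obtained isotopies through Hurwitz curves for singularities $y^k=x^n$ and for a class of topological cone singularities, and symplectic isotopies for cuspidal curves. We answer the following question.

**Problem.** *For which singularities, and for which $r$, does the braid monodromy type determine $(\mathbb{CP}^2,B)$ up to $C^r$ diffeomorphism?*

Consider the following list (T) of topological types:

- **(T1)** $A_n,\ D_n,\ E_6,\ E_7,\ E_8$;
- **(T2)** $(y^2-x^q)(x^2-y^r)$, with $q\ge3$, $r\ge2$;
- **(T3)** $x^\varepsilon(y-x^e)(y^2-x^q)$, with $\varepsilon\in\{0,1\}$, $e\ge2$, $q>2e$;
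- **(T4)** $(y^2-x^3)(y^2-x^q)$, with $q\ge4$;
- **(T5)** $(y^2-x^3)^2-x^iy^j$, with $j\in\{0,1\}$, $2i+3j\ge13$.

The *valence* of an exceptional curve in the minimal embedded resolution is the number of points in which it meets the rest of the total transform. We call a singularity *small* if all valences are at most $3$ and at most two of them equal $3$. The types in (T) are small, and so is every branch with at most two Puiseux pairs.

**Theorem 1.** *Let $B_1,B_2$ be reduced plane curves of the same braid monodromy type. There is an isotopy $h_\tau$ of $\mathbb{CP}^2$ by bi-Lipschitz homeomorphisms, with $h_0=\mathrm{id}$ and $h_1(B_1)=B_2$, such that:*

1. *it is smooth outside those singular points of $B_1$ which are not in* (T)*;*
2. *it is of class $C^1$ near every small singular point of $B_1$.*

*Thus the curves are smoothly isotopic if all their singularities are in* (T)*, and $C^1$ isotopic if all are small.*

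Neither class can be enlarged by a single topological type.

**Theorem 2.** *Fix a topological type of singularity with Milnor number $\mu$, and let $d\ge\mu+2$. There is a family of irreducible curves of degree $d$, each having one singular point, of the given type, and all having the same generic braid monodromy type, with the following properties.*

1. *If the singularity is not in* (T)*, the family contains two curves whose pairs $(\mathbb{CP}^2,B)$ are not $C^2$ diffeomorphic, nor even $C^{1,1}$ diffeomorphic.*
2. *If it is not small, the pairs fall into uncountably many $C^1$ diffeomorphism classes.*

For example, at a point of type $y^3=x^7$ the isotopy can always be made $C^1$, but in general not $C^2$.

The hypothesis of Theorem 1 can also be weakened. This strengthens the theorem of [KT] for cuspidal curves as well. Let $\mathrm{Mod}_d$ be the mapping class group of the sphere with $d$ unordered punctures. It is a quotient of $\mathrm{Br}_d$.

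**Theorem 3.** *Let $B_1,B_2$ have degree $d\ge5$ and only singular points of multiplicity less than $d/2$. If the images of their generic factorizations in $\mathrm{Mod}_d$ differ by Hurwitz moves and a conjugation, then $B_1$ and $B_2$ have the same braid monodromy type.*

After resolution, no restriction on the singularities is needed. The next statement extends [KT, Theorem 2] from generic coverings to all finite coverings.

**Theorem 4.** *In the situation of Theorem 1, the minimal embedded resolutions of $B_1$ and $B_2$ are diffeomorphic as pairs. Moreover, let $S_i\to\mathbb{CP}^2$ be finite normal coverings, unramified outside $B_i$, whose monodromies correspond under $h_1$. Then the minimal resolutions of $S_1$ and $S_2$ are diffeomorphic.*

We do not settle whether smoothly isotopic curves must have the same braid monodromy type. Curves with merely diffeomorphic pairs need not [KK1].

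The list (T) consists of the *taut* singularities, whose topological type contains only one analytic type. No novelty is claimed for the list itself. Its irreducible members are in [Z2], and to our knowledge the general classification is due to Gawlick. We derive it again, because we need the stronger fact that every other type splits into several $C^{1,1}$ classes.

Section 1 fixes notation. Section 2 replaces the computation in [KT, §5] of the centralizer of a power of a half-twist. Sections 3 and 4 study differentiable invariants of germs, and Section 5 constructs local isotopies. Theorems 1 and 2 are proved in Section 6, Theorem 3 in Section 7, and Theorem 4 in Section 8.

## §1. Equisingular families and trees of roots

Let $P\in\mathbb C\{x\}[y]$ be monic of degree $m$, without multiple factors. Put $x=t^N$ and $\zeta=e^{2\pi i/N}$, with $N$ divisible by $m!$. The roots $y_1,\dots,y_m$ lie in $\mathbb C\{t\}$, and $y_i(\zeta t)=y_{s(i)}(t)$ for a permutation $s$. Write
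$$n_{ij}=\operatorname{ord}_t(y_i-y_j),\qquad e_{ij}=n_{ij}/N .$$

**Definition.** A family $P_\tau$, holomorphic in $\tau$ near $[0,1]$, is *equisingular* if its roots are holomorphic in $(t,\tau)$ and each $y_i-y_j$ is $t^{n_{ij}}$ times a unit.

Equivalently, the discriminant is a power of $x$ times a unit. We use the following results of Zariski [Z1]. Along each section $(0,y_i(0,\tau))$, the germs of such a family have constant topological type and a simultaneous embedded resolution. Their Weierstrass polynomials again form an equisingular family, locally in $\tau$, in any coordinates centred on the section for which $x=0$ is not tangent to the germ.

A *cluster* is a set $v=\{j:n_{ij}\ge n\}$ with at least two elements, where $n_{ii}=\infty$. Put $n_v=\min_{i,j\in v}n_{ij}$ and $e_v=n_v/N$. The *children* of $v$ are the classes of the relation $n_{ij}>n_v$ on $v$. Let $H_v\subset\mathbb C^m$ consist of the vectors which are supported on $v$, are constant on each child, and have coordinate sum zero. Let $Q_v\subset H_v$ be the subset where different children receive different values. Put
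$$H=\bigoplus_v H_v,\qquad Q=\prod_vQ_v .$$
Then $\mathbb C^m=\mathbb C\mathbf 1\oplus H$. Comparing coefficients of powers of $t$ gives
$$V:=\{y\in\mathbb C\{t\}^m:\operatorname{ord}(y_i-y_j)\ge n_{ij}\}=\mathbb C\{t\}\mathbf 1\oplus\bigoplus_v t^{n_v}\mathbb C\{t\}\otimes H_v. \tag{1}$$
Let $\lambda:V\to H$ take the coefficient of $t^{n_v}$ in the summand of each $v$. It has the section $\sigma(h)=\sum t^{n_v}h_v$. The tuples with contact orders exactly $n_{ij}$ form the set $\mathcal E=\lambda^{-1}(Q)$.

Define $g$ by $(gy)_{s(i)}(t)=y_i(\zeta t)$. Then $g^N=1$, and $g$ acts linearly on $V$ and $H$, compatibly with $\lambda$ and $\sigma$. Every element of the fixed set $\mathcal E^g$ is the tuple of roots of a polynomial in $\mathbb C\{x\}[y]$.

Let $\delta_v$ be the dimension of the subspace of $H_v$ fixed by the stabilizer of $v$. Thus $\dim Q^g=\sum\delta_v$, summed over the orbits of clusters.

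We recall the classical dictionary [W]. Suppose $P$ is the Weierstrass polynomial of a singular germ not tangent to $x=0$. Then $\mathcal E^g$ describes exactly the germs of the same topological type which are not tangent to $x=0$. The first exceptional curve has valence $k$, the number of tangent lines. The other exceptional curves of valence at least $3$ correspond to the orbits of clusters with $e_v>1$, and have valence $\delta_v+2$. Let $\nu$ be the number of these orbits. Put $\rho=2$ for $k\le2$ and $\rho=1$ for $k=3$. The germ is small if and only if
$$k\le3,\qquad \nu\le\rho,\qquad \delta_v=1\ \text{ whenever } e_v>1. \tag{2}$$

The *truncation* of a tuple $y$ is the collection of the differences $y_i-y_j$ modulo $x^{e_{ij}+1}$.

**Lemma 1.1.** *The truncations of the elements of $\mathcal E^g$ form a nonempty open subset of a vector space of dimension $m-1$.*

*Proof.* By (1), truncation is the projection of $V$ onto $\bigoplus_v t^{n_v}(\mathbb C[t]/t^N)\otimes H_v$. As a representation of $\mathbb Z/N$, this is $H$ tensored with the regular representation. Its fixed part has dimension $\dim H=m-1$, and $V^g$ maps onto it. ∎

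## §2. The centralizer of a local braid monodromy

Let $F_m$ and $U_m$ be the ordered and unordered configuration spaces of $m$ points in $\mathbb C$. Both are aspherical. Hence a homotopy between two maps of a punctured disc into one of them is determined, up to homotopy with fixed ends, by its track at one point. A polynomial $P$ as in §1 defines a map of a small punctured disc to $U_m$.

The next proposition says in particular that every braid commuting with the local monodromy comes from an equisingular loop. Centralizers of braids are described in [GW]. The spaces $Q$ and $Q^g$ and their cabled braids appear, for irregular connections, in [DRT, BDR].

**Proposition 2.1.** *Let $P^0,P^1$ be two such polynomials, and let $K$ be a homotopy between the corresponding maps to $U_m$. On a smaller punctured disc, $K$ is homotopic with fixed ends to a finite concatenation of equisingular families.*

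*Proof.* Order the roots of $P^0$, and lift $K$ to a homotopy $\tilde K$ of maps from the punctured $t$-disc to $F_m$. This orders the roots of $P^1$. The permutation $s$ is constant along $\tilde K$, so $\tilde K$ is $g$-invariant. The winding numbers $n_{ij}$ are constant too. Both tuples of roots therefore lie in the same $\mathcal E^g$. The segment from $y$ to $\sigma\lambda(y)$ is equisingular, so we may assume that the tuples are $\sigma(q^0)$ and $\sigma(q^1)$, with $q^0,q^1\in Q^g$.

*Step I.* On any compact subset of $Q$, and for small $\epsilon>0$, the map $q\mapsto\sigma(q)(\epsilon)\in F_m$ is iterated cabling. The group $\pi_1(Q)$ is a product of pure braid groups, and cabling maps it isomorphically onto the group of pure braids which preserve the circles surrounding the clusters. Indeed, forgetting all strands except one in each child of $v$ recovers the $v$-component, which proves injectivity. Cutting along the circles proves surjectivity.

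The braid of $\sigma(q^0)$ over $|t|=\epsilon$ is a product of Dehn twists about these circles. The twist about the largest cluster is central. Every other cluster $v$ occurs with exponent $n_v-n_{v'}>0$, where $v'$ is its parent. A multitwist determines its curves [FM, §3.3], so a pure braid commuting with this braid preserves all the circles.

Take any path $\eta$ in $Q$ from $q^0$ to $q^1$. The tracks of $\tilde K$ and $\sigma(\eta)$ at $t=\epsilon$ differ by such a commuting pure braid. After changing $\eta$ by a loop, we may therefore assume $\sigma(\eta)\simeq\tilde K$. Applying $g$ gives $\sigma(g\eta)\simeq\sigma(\eta)$. By injectivity of cabling, $g\eta\simeq\eta$ in $Q$.

*Step II.* We move $\eta$ into $Q^g$. If $v$ has $k_v$ children, then $Q_v/\mathbb C^*=M_{0,k_v+1}$. So $Q$ is a principal torus bundle over $M=\prod_v M_{0,k_v+1}$. The map $g$ permutes the factors of $M$ by isometries of the Teichmüller metrics, and it permutes the coordinates of the torus.

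By Teichmüller's theorem, each homotopy class of paths with fixed ends in a factor contains exactly one geodesic of constant speed. Homotope $\eta$ so that its projection to every factor is such a geodesic. Then $g\eta$ and $\eta$ have the same projection to $M$. Hence
$$g\eta(\tau)=e^{u(\tau)}\eta(\tau)$$
for a continuous vector function $u$ with $u(0)=0$. Since $g\eta\simeq\eta$ and $\pi_2(M)=0$, we also have $u(1)=0$.

From $g^N=1$ and continuity we get $\sum_{j=0}^{N-1}g^ju=0$. On the kernel of $\sum g^j$ the operator $1-g$ is invertible. Put $w=(1-g)^{-1}u$. The path $e^w\eta$ lies in $Q^g$ and is homotopic to $\eta$ with fixed ends.

Finally, $Q^g$ is open in a vector space, so this path can be made polygonal. The image of each segment under $\sigma$ is an equisingular family. ∎

## §3. Differentiable invariants of a germ

Let $\ell$ be a tangent line of a germ $C$. Linear coordinates are *adapted* to $\ell$ if $\ell=\{y=0\}$. The branches tangent to $\ell$ then have $m_\ell$ roots $y_i=o(x)$, which we call the roots *along* $\ell$. Write
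$$y_i-y_j=c_{ij}x^{e_{ij}}+\cdots,\qquad e_{ij}>1 .$$
The method of this section, which follows pairs of nearby points on Puiseux arcs, is in the spirit of the work of Koike and Parusiński [KP] on real function germs.

**Lemma 3.1.** *Let $\varphi$ be a germ of $C^1$ diffeomorphism of $(\mathbb C^2,0)$ taking $C$ to $C'$, and let $L=D\varphi(0)$. Then $L$ takes tangent lines to tangent lines. Suppose $m_\ell\ge2$, and use coordinates adapted to $\ell$ and $L\ell$. After composing $\varphi$ with complex conjugation in the source if necessary,*
$$L(x,y)=(ax+by+b'\bar y,\ a'y).$$
*The roots along $\ell$ and $L\ell$ can be matched so that*
$$e'_{ij}=e_{ij},\qquad c'_{ij}=a'a^{-e_{ij}}c_{ij}. \tag{3}$$
*If $C$ has a second tangent line, then $b'=0$.*

*Proof.* The first assertion holds because $L$ preserves limits of secants. Write $L(x,y)=(Ax+By,A'y)$, with $A,B,A'$ real linear. Let $x$ vary in a narrow sector, and put $p_i=(x,y_i(x))$. Then $\varphi(p_i)=(x_i,z_i(x_i))$, where $x_i=Ax+o(x)$ and $z_i$ is a root of $C'$ along $L\ell$.

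Put $Y=y_i-y_j$. We have $\varphi(p_i)-\varphi(p_j)=L(0,Y)+o(Y)$. Since $x_i-x_j=O(Y)$ and $z_j'\to0$, it follows that
$$(z_i-z_j)(x_i)=A'Y+o(Y).$$
In particular $z_i\ne z_j$. Applying the same argument to $\varphi^{-1}$ shows that the matching is bijective. Moreover $e'_{ij}=e_{ij}=:e$, and
$$c'_{ij}(Ax)^e=A'(c_{ij}x^e).$$

Write $Ax=ax+a_1\bar x$ and apply $\partial_x\partial_{\bar x}$. This gives $e(e-1)aa_1=0$. So $A$ is complex linear or antilinear, and the identity shows that $A'$ is of the same kind. This proves (3). Finally, if $L$ takes a second complex line to a complex line, then $b'=0$. ∎

**Lemma 3.2.** *Suppose in addition that $\varphi$ is $C^{1,1}$, and that one of the following holds:*

1. *$L(x,y)=(x+\beta\bar y,y)$;*
2. *$L(x,y)=(x+\beta y,y)$, and all the roots along $\ell$ are $O(x^2)$.*

*Then the roots of $C$ and $C'$ along $\ell$ have the same truncation.*

*Proof.* Let $u_i$ be the first coordinate of $Lp_i$, and let $R=\varphi-L$. Since $DR(p)=O(|p|)$,
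$$R(p_i)=O(|x|^2),\qquad R(p_i)-R(p_j)=O(|xY|).$$
Let $r$ be the first coordinate of $R(p_i)$. The derivatives $z_j'$ are bounded, so
$$z_i(u_i+r)-z_j(u_j+r)=Y+O(|xY|).$$
The derivative of the left side in $r$ is $O(|Y/x|)$, because $(z_i-z_j)'=O(|Y/x|)$, $z_j''=O(1/|x|)$ and $u_i-u_j=O(Y)$. Therefore
$$z_i(u_i)-z_j(u_j)=Y+O(|x|^{e+1}). \tag{4}$$

In case 1, Taylor's formula expands $z_i(x+\beta\bar y_i)$ in monomials $x^p\bar x^q$ with $q\ge0$. Only finitely many have degree below a given bound, since $\operatorname{ord}_x y_i>1$. The terms with $q=0$ add up to $z_i(x)$. Distinct monomials are linearly independent on a sector. Hence (4) gives $z_i-z_j=Y+O(x^{e+1})$.

In case 2 we have $u_i=x+O(x^2)$ and $z_j'=O(x)$. So the left side of (4) is $(z_i-z_j)(x)+O(|xY|)$, and the same conclusion follows. ∎

## §4. Singularities without differentiable moduli

**Proposition 4.1.** *A topological type which is not small contains uncountably many $C^1$ classes of germs.*

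*Proof.* Suppose $k\ge4$. A real linear map preserving the lines $x=0$, $y=0$, $x=y$ has the form $(Ax,Ay)$. If it takes $y=\alpha x$ to $y=\alpha'x$, then $A\alpha=\alpha'A$, so $\alpha'\in\{\alpha,\bar\alpha\}$. By (1) the tangent lines can be prescribed freely, and the assertion follows.

Suppose $k\le3$, and fix the tangent lines. By (1), the coefficients $c_{ij}$ along them range over an open subset of a space of dimension $\sum\delta_v$, summed over the $\nu$ orbits with $e_v>1$. The multipliers in (3) depend on at most $\rho$ parameters, and there are at most $\nu$ different multipliers. Thus a $C^1$ class meets this space in a countable union of sets of complex dimension at most $\min(\nu,\rho)$. If (2) fails, then $\min(\nu,\rho)<\sum\delta_v$, so every class has measure zero. ∎

Let $\nu_\ell$ be the number of orbits of clusters along $\ell$. Put $s_\ell=1$ if $\ell$ is the only tangent line and some $e_{ij}<2$, and put $s_\ell=0$ otherwise. Consider the condition
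$$m_\ell-1\le\nu_\ell+s_\ell\quad\text{for every tangent line }\ell. \tag{5}$$

**Proposition 4.2.** *A small type which violates* (5) *contains two germs that are not $C^{1,1}$ equivalent.*

*Proof.* Fix the tangent lines, with $\ell=\{y=0\}$ violating (5). If $k\ge2$, let $x=0$ be another of them. Let $C_0$ be a germ of the given type whose roots along each coordinate axis have the form $\sigma(q)$. If an axis carries only one cluster, the part of $C_0$ tangent to it is then invariant under a one-parameter group of diagonal maps.

Let $C$ have these tangent lines and be $C^{1,1}$ equivalent to $C_0$. The map $L$ of Lemma 3.1 is the complex linear map $L_0=(ax+by,a'y)$ followed by a map $(x+\beta\bar y,y)$. By Lemma 3.2(1), the truncation of $C$ along $\ell$ is, up to labelling, that of $L_0C_0$ or of $L_0\overline{C_0}$.

The possible $L_0$ form finitely many cosets of the group of linear maps preserving each tangent line. This group has dimension $3,2,1$ for $k=1,2,3$. There are two reductions.

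- If $k=1$ and $s_\ell=0$, the roots are $O(x^2)$. By Lemma 3.2(2), the shear parameter has no effect on the truncation.
- If $k\le2$ and $\nu_\ell=1$, one parameter is lost to the diagonal symmetry.

In every case these truncations depend on at most $\nu_\ell+s_\ell$ complex parameters. By Lemma 1.1, the truncations of all germs of the type form a set of dimension $m_\ell-1$, which is larger. ∎

**Proposition 4.3.** *The small types satisfying* (5) *are exactly those in* (T). *Each contains only one analytic type.*

*Proof.* The roots of the equations in (T) show that these types satisfy (2) and (5). Conversely, we bring any germ satisfying (2) and (5) to one of these equations, with exponents determined by its tree. We use the classical fact that a germ topologically equivalent to a simple singularity is isomorphic to it.

Below, $u$ and $u'$ denote units, which may change from line to line. In a product $(y^\alpha-ux^\beta)(y^{\alpha'}-u'x^{\beta'})$ with $\alpha\beta'\ne\alpha'\beta$, both units can be made equal to $1$ by multiplying $x$ and $y$ by units. This amounts to solving two linear equations for their logarithms. We call this operation *rescaling*.

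*Case I: all $m_\ell\le2$.* The germ is $A_n$ or $D_n$, or it is the union of double points $A_{q-1}$ and $A_{r-1}$ without common tangent, with $q\ge3$ and $r\ge2$. In the last situation, let $y=0$ be the tangent of the first. Weierstrass preparation and completion of the square bring the second to $x^2-u'y^r$. The first is then $(y-h(x))^2-ux^q$ with $h=O(x^2)$. Taking $y-h$ as a coordinate preserves the form of the second equation, up to a unit. Rescaling gives (T2).

*Case II: some $m_\ell\ge3$, with $\nu_\ell=1$.* Then $m_\ell=3$, $k=1$, and the three roots have a common contact order $e\in(1,2)$. So $e=4/3$, $3/2$ or $5/3$, and the germ is $E_6$, $E_7$ or $E_8$.

*Case III: $m_\ell=3$ and $\nu_\ell=2$.* Besides the roots along $\ell$ there is at most one branch, and it is smooth. If it is present, make it $x=0$. One root $y_1$ is single-valued, and $\{y_2,y_3\}$ is a cluster. Subtracting $(y_2+y_3)/2$ from $y$ gives $x^\varepsilon(y-ux^e)(y^2-u'x^q)$ with $q>2e$. Rescaling gives (T3).

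In the remaining cases $m_\ell=4$, $\nu_\ell=2$, $k=1$, and the largest cluster has exponent $e\in(1,2)$. Its children, except at most one, are permuted in orbits whose length is the denominator of $e$. One child has at least two elements. Hence $e=3/2$, and the children have sizes $(1,1,2)$ or $(2,2)$.

*Case IV: sizes $(1,1,2)$.* The germ is the union of a cusp, which we write as $y^2=x^3$, and a curve $(y-h(x))^2=ux^q$ with $q\ge4$ and $h=O(x^2)$. The field
$$\xi_1=2y\partial_x+3x^2\partial_y$$
preserves the cusp. Its flow at complex time $c$ adds $3c$ to the coefficient of $x^2$ in $h$. So we may assume $h=O(x^3)$. With $y-h$ as a coordinate, the cusp becomes $y^2=u'x^3$. Rescaling gives (T4).

*Case V: sizes $(2,2)$.* Give $x,y$ the weights $2,3$. The Weierstrass polynomial has initial form $(y^2-cx^3)^2$. Write it as $G^2-R$, where $G$ is monic of degree $2$ in $y$ and $\deg_yR\le1$. After a translation of $y$ and a change of $x$, we have $G=y^2-x^3$. Then $R$ is a nonzero multiple of a monomial $M=x^iy^j$, with $j\le1$ and weight $w\ge13$, plus terms of higher weight. The smaller clusters have exponent $(w-6)/4$, so the tree determines $M$.

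Join $R$ to $M$ by a holomorphic family $R_\tau$ with initial terms $c(\tau)M\ne0$, and put $F=G^2-R_\tau$. In $\mathbb C\{x,y,\tau-\tau_0\}$, let $I_n$ be the ideal of functions of weight at least $n$, and let $\mathcal J=(F)+(x,y)(F_x,F_y)$. We claim that
$$I_n\subset\mathcal J+I_{n+1}\qquad\text{for } n\ge w.$$

With $\xi_0=2x\partial_x+3y\partial_y$, the elements $\xi_0F-12F$ and $\xi_1F$ of $\mathcal J$ have initial forms $-(w-12)cM$ and $-c\,\xi_1M$. On the cusp $(t^2,t^3)$ these restrict to nonzero multiples of $t^w$ and $t^{w+1}$. So their multiples span the forms of weight $n$ modulo $G$.

It remains to treat $Gh$, where $h$ has weight $n-6\ge7$. Write $h=\xi G$, with $\xi$ a homogeneous field of weight $n-12\ge1$. Then $2Gh=\xi F+\xi R_\tau\in\mathcal J+I_{n+1}$. This proves the claim.

Krull's intersection theorem now gives $I_w\subset\mathcal J$, and hence $\partial_\tau F\in\mathcal J$. Integrating the resulting holomorphic vector field trivializes the family near each $\tau_0$. We obtain (T5). ∎

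## §5. Local isotopies

Lipschitz triviality of equisingular families of plane curves goes back to Pham and Teissier. The interpolation below is a variant of Whitney's; compare [PP].

**Proposition 5.1.** *Let $C_\tau$ be an equisingular family of singular germs at $0$. Near each point $(0,\tau_0)$ there is a continuous field $\partial_\tau+\xi_\tau$ tangent to the family, such that $\xi_\tau(0)=0$, and $\xi$ is uniformly Lipschitz in space and smooth outside $0$. If the type is small, the spatial derivative of $\xi$ can be made continuous. If the type is in* (T)*, then $\xi$ can be made holomorphic.*

*Proof.* Choose coordinates with $x=0$ not tangent to the germs, and write $\dot y_i=\partial_\tau y_i$. The quantities $y_i/x$ and $\partial_xy_i$ are bounded. With $\kappa=0$ we have
$$\dot y_i=O(|x|^{1+\kappa}),\qquad \partial_x\dot y_i=O(|x|^\kappa),\qquad \dot y_i-\dot y_j=O(|x|^\kappa|y_i-y_j|). \tag{6}$$
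For $x\neq0$ put $r_i=|y-y_i|$ and
$$\phi_i=\frac{\prod_{j\ne i}r_j^2}{\sum_l\prod_{j\ne l}r_j^2},\qquad w=\chi(|y/x|)\sum_i\phi_i\,\dot y_i .$$
Here $\chi$ is smooth, has compact support, and equals $1$ on an interval $[0,c]$ containing all the values $|y_i/x|$. Put $w=0$ on $x=0$. The function $w$ is symmetric in the roots, hence single-valued. It is smooth outside $0$, and equals $\dot y_i$ on $y=y_i$. So $\xi=(0,w)$ gives a field tangent to the family.

At a point off the curve, let $r_1$ be the least of the $r_i$. Then $\phi_i\le r_1^2/r_i^2$, and logarithmic differentiation gives $\nabla\phi_i=O(\phi_i/r_1)=O(1/r_i)$. Also $|y_i-y_1|\le2r_i$. Since $\sum\nabla\phi_i=0$,
$$\nabla\sum_i\phi_i\dot y_i=\sum_i\phi_i\nabla\dot y_i+\sum_i(\dot y_i-\dot y_1)\nabla\phi_i=O(|x|^\kappa).$$
The cut-off contributes a term of the same order. Thus $\nabla w=O(|x|^\kappa)$, and $\xi$ is Lipschitz.

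Now let the type be small. A holomorphic family of linear maps makes the tangent lines, at most three in number, independent of $\tau$. Since $\delta_v=1$, the coefficients $c_{ij}$ of an orbit of clusters are fixed multiples of one function of $\tau$. We make these functions constant.

If $k\le2$, use maps which are diagonal with respect to two lines that include the tangents. By (3), they act on the at most two functions by characters $a'a^{-e}$ or $a\,a'^{-e}$. These characters are independent, because $e>1$ and two orbits along the same tangent have different exponents. If $k=3$, there is at most one function, and scalar maps act on it by $a^{1-e}$.

So, after a linear change depending holomorphically on $\tau$, all slopes and all $c_{ij}$ are constant. Then (6) holds with $\kappa=1/N$, and $\nabla w$ extends continuously by zero.

Finally, let the type be in (T), and let $F$ be an equation of the family. By Proposition 4.3 all the germs are isomorphic. The module
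$$\mathbb C\{x,y,\tau-\tau_0\}\big/\big((F)+(x,y)(F_x,F_y)\big)$$
is finite over $\mathbb C\{\tau-\tau_0\}$, and its fibres have constant length at $x=y=0$. It is therefore free and supported on $x=y=0$. The class of $\partial_\tau F$ vanishes in every fibre, because the jets of $F_\tau$ of any order move in one orbit of the contact group. Hence this class is zero, which gives a holomorphic $\xi$. ∎

## §6. Braid monodromy types and isotopies of pairs

The complement of $O$ is the total space of $\mathcal O(1)$ over $\mathbb{CP}^1$. A curve of degree $d$ missing $O$ is given by a section $P$ of the bundle $\bigoplus_{j=1}^d\mathcal O(j)$ of monic polynomials. Call a point of $\mathbb{CP}^1$ *critical* if the polynomial there has a multiple root.

**Definition.** An *admissible family* is a smooth family $P_\tau$, $\tau\in[0,1]$, of smooth sections with the following property. The critical points form finitely many disjoint smooth paths $a(\tau)\in\mathbb C$, and each $P_\tau(a(\tau)+x,y)$ is an equisingular family for small $x$. A *chain* is a finite concatenation of admissible families.

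The braid monodromy type is constant along a chain.

**Proposition 6.1.** *Two curves of the same braid monodromy type with respect to $O$, both transversal to the fibre at infinity, are joined by a chain.*

*Proof.* *Step I.* Hurwitz moves correspond to changes of geometric base [KT, §4], and motions of the critical points act transitively on geometric bases. Any such motion extends to a compactly supported isotopy $\psi_\tau$ of $\mathbb C$ which is a translation near each critical point. The family $P(\psi_\tau^{-1}(x),y)$ is admissible. So we may assume that the two curves have the same critical set $A$ and conjugate monodromy homomorphisms.

*Step II.* Since $U_d$ is aspherical, the two maps $\mathbb C\setminus A\to U_d$ are homotopic. Over a disc around $\infty$, use the fibre coordinate $y/x$. The homotopy on its boundary extends over the disc, with the prescribed ends, because $\pi_2(U_d)=0$. We obtain a homotopy over $\mathbb{CP}^1\setminus A$ through sections without multiple roots.

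*Step III.* Apply Proposition 2.1, with $m=d$, at each point of $A$. Interpolating over a small annulus, we change the homotopy so that near this point it is a concatenation of equisingular families. Choose a common subdivision of $[0,1]$. Smooth the homotopy away from $A$, first at the points of subdivision and then on each interval. Having no multiple roots is an open condition, so the result is a chain. ∎

*Proof of Theorem 1.* After a path in $\mathrm{PGL}_3(\mathbb C)$, the curves have the same centre and the same line at infinity. By Proposition 6.1 it is enough to treat one admissible family.

Outside the paths of singular points, the union of its curves is a submanifold of $\mathbb{CP}^2\times[0,1]$ which submerses onto $[0,1]$. There $\partial_\tau$ has smooth local lifts tangent to the family. Near a path of singular points, use the most regular lifts given by Proposition 5.1.

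A partition of unity gives a global lift. It is uniformly Lipschitz in space, so its flow exists, is bi-Lipschitz, and follows the paths of singular points. It carries the curves into one another. The flow is smooth, or $C^1$, along every trajectory near which the field is so. ∎

*Proof of Theorem 2.* Let $\mathcal E^g$ describe the given type, and let $Z\subset\mathcal E^g$ consist of the tuples of polynomials in $t$ of degree at most $n$. It is a Zariski open subset of a vector space. For $z\in Z$, let $F_z$ be the corresponding Weierstrass polynomial. A germ with Milnor number $\mu$ is determined by its $(\mu+1)$-jet. So, for large $n$, the $F_z$ represent all analytic types in the given topological type.

Consider the curves of degree $d$ with affine equations
$$j^{\mu+1}F_z+G=0,$$
where $G$ is a combination of the monomials of degrees $\mu+2,\dots,d$. The germ of such a curve at $0$ is isomorphic to $F_z=0$. By Bertini's theorem, for each $z$ and general $G$ there is no other singular point.

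The pairs $(z,G)$ with this property form a constructible set. It is open, because the Milnor number at $0$ is constant and so no other singular point can tend to $0$. It is therefore Zariski open and connected. The curves are irreducible: two complementary parts would meet only at $0$, with intersection number at least $d-1>\mu$, whereas this number is at most the delta invariant, which is at most $\mu$.

A centre generic for one of these curves remains generic for its neighbours. Indeed, the singular point contributes a zero of constant order to the discriminant, and the other zeros are simple. So the generic braid monodromy type is locally constant, and hence constant.

A diffeomorphism of pairs takes the singular point to the singular point. The theorem now follows from Propositions 4.1, 4.2 and 4.3. ∎

## §7. Monodromy in the mapping class group of the sphere

We prove Theorem 3. The last step uses Gromov's theory of $J$-holomorphic spheres [MS], as does [KK2, §4].

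Blow up $O$ to obtain $\pi:\mathbb F_1\to\mathbb{CP}^1$, with exceptional section $E$ and fibre class $F$. As in Step I of Proposition 6.1, move $B_1$ so that both curves have critical set $A$ and their monodromies in $\mathrm{Mod}_d$ are conjugate. Over $\mathbb{CP}^1\setminus A$ this gives a locally constant family $c$ of isotopy classes of maps between the $d$-punctured fibres.

*Step I.* Let $a\in A$. The local braid $b_i$ of $B_i$ at $a$ is supported in a disc $D_i$ containing fewer than $d/2$ punctures. A power of $b_i$ is a multitwist about $\partial D_i$ and some circles inside $D_i$. These circles are essential and pairwise non-isotopic in the punctured sphere. Among their sides containing fewer than $d/2$ punctures, $D_i$ is the largest. Hence $c$ takes $D_1$ to $D_2$.

Lift $c$ to a braid $\tilde c$ taking $D_1$ to $D_2$. The braid group of $D_2$ embeds in $\mathrm{Mod}_d$ [FM, Theorem 3.18], so $\tilde c$ conjugates $b_1$ to $b_2$. By Proposition 2.1, $\tilde c$ is the track of a local concatenation of equisingular families. Extend it to a chain supported near $a$, by homotopy extension and smoothing. After doing this at each point of $A$, we may assume that $B_1=B_2$ and $c=\mathrm{id}$ near the critical fibres.

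*Step II.* The components of the diffeomorphism group of a sphere with at least three marked points are contractible [EE]. So $c$ is represented by a diffeomorphism $\Phi$ of $\mathbb F_1$ over the identity of $\mathbb{CP}^1$, which takes $B_1$ to $B_2$ and is the identity near the critical fibres. The section $E'=\Phi(E)$ is disjoint from $B_2$. Since $(E+nF)\cdot B_2=nd$, it is homologous to $E$.

*Step III.* Consider the almost complex structures which are standard on the fibres and near the critical fibres, and for which $\pi$ and $B_2$ are holomorphic. They form an affine space. It contains the standard structure $J_0$, and a structure $J_1$ making $E'$ holomorphic. The segment $J_\tau$ between them is tamed by a Kähler form plus a large multiple of the area form of the base.

The set of $\tau$ for which the class $E$ contains a $J_\tau$-holomorphic section is open, by automatic transversality. It is also closed. A Gromov limit consists of a section of class $E-nF$ and $n$ fibres. If $n>0$, this section has intersection number $-nd$ with $B_2$. That contradicts positivity of intersections, since every component of $B_2$ has positive square.

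The section $E_\tau$ is unique because $E^2=-1$, and it depends smoothly on $\tau$. It is disjoint from $B_2$ because $E\cdot B_2=0$. Thus $E$ and $E'$ are isotopic through sections disjoint from $B_2$.

It follows that $B_1\cup E$ and $B_2\cup E$ have conjugate monodromies in the mapping class group of the sphere with $d$ punctures and one further marked point. This group is $\mathrm{Br}_d/\langle\Delta^2\rangle$. Corresponding factors have equal exponent sums, since the curves agree near the critical fibres. The monodromies are therefore conjugate in $\mathrm{Br}_d$. ∎

## §8. Diffeomorphism types of branched coverings

We prove Theorem 4. Again it suffices to consider one admissible family.

Near the critical fibres the family is holomorphic and has a simultaneous minimal embedded resolution. Performing the blow-ups gives a proper submersion onto $[0,1]$, in which the total transform has relative normal crossings. A lift of $\partial_\tau$ tangent to all its components proves the first assertion.

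By Theorem 1, the covering of the complement of the first curve extends over the complement of the whole family. We complete it as follows.

Away from the critical fibres, a sheet of the curve is a graph $y=y_i(x,\tau)$. Over it we use the charts $(x,u,\tau)$ with $u^n=y-y_i(x,\tau)$, where $n$ is the ramification index. They are compatible with one another and with the change of fibre coordinate at infinity.

Near a critical fibre we take the normal analytic completion, with $\tau$ complex. Over the smooth sheets it has the same charts. Its normalized pull-back to the simultaneous embedded resolution is branched along a divisor with relative normal crossings. So it is locally the product of a parameter disc with a smooth germ or a cyclic quotient singularity, and it has a simultaneous resolution. The exceptional $(-1)$-curves of this resolution move in families and can be contracted simultaneously. Repeating the contraction gives a simultaneous minimal resolution.

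These pieces form a smooth compact manifold with a submersion onto $[0,1]$. Its end fibres depend only on the end curves and their coverings. Ehresmann's theorem, applied successively along the chain, gives a diffeomorphism between the minimal resolutions of $S_1$ and $S_2$. ∎
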